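\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{result}{Result}
\newcommand{\mt}{\tilde m}
\newcommand{\cL}{{\cal L}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cV}{{\cal V}}

\begin{document}

\title{SPARTICLE RECONSTRUCTION WITH TWO LEPTONS OR TWO TAUS:
EXACT MASS RELATIONS FOR THE LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The lepton-pair density in the decay
$\chi^0_2\to\tilde\ell\ell\to\chi^0_1\ell\ell$ is shown to obey a linear
differential equation whose coefficients depend only on the three sparticle
masses. It yields mass relations that are unbiased for any production mechanism
and any known cuts, without knowing which lepton came first. They determine all
three masses for generic production. With full acceptance, a closed formula does
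so for every production mechanism. Both methods, and the five-mass
reconstruction of the gluino chain, are extended to taus of unknown
polarization.
\end{abstract}

\section{Introduction}

An invisible particle found at a collider can be identified with Dark Matter
only if its mass, and those of the states that control its annihilation, are
measured. The prospects at the LHC were reviewed by Janot~\cite{janot} for the
chain
\begin{equation}
\tilde{\rm g}\to\tilde{\rm b}\,{\rm b}\to\chi^0_2\,{\rm bb}
\to\tilde\ell\,\ell\,{\rm bb}\to\chi^0_1\,\ell\ell\,{\rm bb}.
\label{eq:long}
\end{equation}
The masses are obtained there from end points, which need three visible
particles, or from the mass relation of Ref.~\cite{relation}, which needs four.
The latter method is regarded as inapplicable to taus, which dominate in much of
the co-annihilation region. The benchmark spectra of that review have since been
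excluded, but these kinematic limitations apply at any mass scale.

Later methods use both chains of an event~\cite{pairs} or the boundary of
many-body phase space~\cite{boundary}; see Ref.~\cite{review} for a survey. The
work closest to the present one uses a single short chain.
\begin{itemize}
\item Cheng and Gu~\cite{chenggu} showed that the transverse-energy ratio of two
visible particles, studied earlier in Ref.~\cite{ntk}, gives three masses when
combined with their invariant mass. They fit the centre of this distribution.
They report a bias from energy thresholds, and success for only some spectra if
the order of the particles is unknown.
\item Agashe et al.~\cite{peak,three} use the peaks of energy spectra, which are
extracted with empirical templates. In the two-step chain, the assignment of the
peaks leaves two solutions.
\item The weight functions of Kawabata et al.~\cite{weight} are exactly
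independent of the parent boost. Cuts destroy this property, and the lost events
are restored by simulation.
\item With taus, the measured end point depends on the
polarization~\cite{nattermann}. The mass relation was applied to tau jets in
Ref.~\cite{dk}, with Gaussian energy errors and four of the five masses supplied
as input.
\end{itemize}
That two leptons carry information on three masses is therefore known. The
advance made here is an exact treatment of unknown production, cuts, unknown
order and tau neutrinos, all at once. None of the above methods provides it.

The event density is set up in Section~\ref{sec:kin}. An exact likelihood and a
closed formula for full acceptance are obtained in Section~\ref{sec:full}. The
main result, a mass relation that survives cuts, is derived in
Section~\ref{sec:cuts}. Taus are treated in Section~\ref{sec:tau}. All results
are analytic, and no simulation is reported.

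\section{The dilepton chain: Spin and kinematics}
\label{sec:kin}

\subsection{Assumptions}

Let $m_2>\mt>m_1>0$ be the masses of $\chi^0_2$, $\tilde\ell$ and $\chi^0_1$.
The momenta of the $\chi^0_2$, of the first (near) lepton and of the second
(far) lepton are $P$, $q$ and $p$. Define
\begin{gather*}
\Delta_1=\mt^2-m_1^2,\qquad \Delta_2=m_2^2-\mt^2,\qquad
M^2=\Delta_1\Delta_2/\mt^2,\\
s=2p\cdot q,\qquad u=\Delta_1+s,\qquad
h=u\Delta_2-m_2^2s=\Delta_1\Delta_2-\mt^2s .
\end{gather*}
The unknowns are $\theta=(\Delta_1,\Delta_2,\mt^2)$.

Decays are treated at tree level with narrow widths. Visible particles are
massless and their momenta are measured exactly. The sample consists of $N$
independent signal chains. The distribution $\rho$ of $P$ is an arbitrary
probability measure of bounded support on the mass shell.

The $\chi^0_2$ polarization $\vec S$ is also arbitrary, because it drops out
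when lepton charges are ignored. Indeed, a near lepton of helicity $\lambda/2$
is emitted along $\vec n$ at a rate proportional to
$|g_\lambda|^2(1+\lambda\vec S\cdot\vec n)$, where $g_\lambda$ is the coupling.
Since $\chi^0_2$ is a Majorana fermion, the conjugate vertex emits an antilepton
at the rate $|g_\lambda|^2(1-\lambda\vec S\cdot\vec n)$. The sum is isotropic, a
cancellation familiar from spin studies~\cite{barr}. This remains true at fixed
values of the rest of the event. The scalar slepton also decays isotropically,
so that $s$ is uniform on $[0,M^2]$.

One standard theorem on moment estimators~\cite{hansen} is used. Consider a
finite set of event weights, each a finite sum of bounded observables with
coefficients smooth in the parameters. Suppose that their means vanish together
at only one point of a compact parameter set, that this point is interior, and
that the Jacobian there has full column rank. Then minimizing the sum of the
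squared sample means gives a consistent, asymptotically normal estimator with
errors of order $N^{-1/2}$.

\subsection{The event density}

A massless momentum is described by $p^+=E+p_z$ and the complex number
$z_p=(p_x+ip_y)/p^+$. With $\zeta=z_p-z_q$, one has $s=p^+q^+|\zeta|^2$.
Densities refer to the Lorentz-invariant measure
\begin{equation}
d\nu=\frac1s\,\frac{d^3p}{E_p}\frac{d^3q}{E_q}
=\frac{dp^+dq^+d^2z_p\,d^2z_q}{|\zeta|^2},
\label{eq:nu}
\end{equation}
on the region $p^+,q^+>0$, $\zeta\ne0$. Put $x=2p\cdot P$ and $y=2q\cdot P$. The
two isotropic decays give the ordered density
\begin{equation}
G(p,q)=C\int\rho(dP)\;s\,\delta(x-u)\,\delta(y-\Delta_2),
\label{eq:G}
\end{equation}
with $C$ constant. Let $\bar G(p,q)=G(q,p)$. Only $f=G+\bar G$ is observed: the
event weight $\varphi(p,q)+\varphi(q,p)$ has mean $\int\varphi f\,d\nu$.

The Lorentz transformation
\begin{equation}
p^+\to p^+m_2/P^+,\qquad z_p\to\big(z_pP^+-P_x-iP_y\big)/m_2
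\label{eq:boost}
\end{equation}
brings $P$ to rest. It rescales all plus components by a common factor.

\section{A favourable case: Full acceptance}
\label{sec:full}

\subsection{An exact likelihood}

\begin{result}
For every $\rho$, the variable
\begin{equation}
V=\frac{\Delta_2\,p^+-(\Delta_1+s)\,q^+}{2m_2\sqrt{s\,p^+q^+}}
\end{equation}
is independent of $s$ and has the density $\frac12(1+V^2)^{-3/2}$. The resulting
distribution of $s$ and $|\ln(p^+/q^+)|$ determines the three masses uniquely.
\end{result}

By Eq.~\ref{eq:boost}, the law of $(p^+/P^+,q^+/P^+,s)$ does not depend on $P$,
and can be computed at rest. There, $E_p=u/2m_2$ and $E_q=\Delta_2/2m_2$, and
the opening angle $2\beta$ obeys $\sin^2\beta=m_2^2s/u\Delta_2$. At fixed $s$,
the $z$ axis $\vec n$ is uniformly distributed with respect to the lepton
directions $\vec n_p$ and $\vec n_q$. Define $t$ by
\[
e^{2t}=\frac{\Delta_2p^+}{uq^+}
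=\frac{1+\vec n_p\cdot\vec n}{1+\vec n_q\cdot\vec n},
\qquad\hbox{so that}\qquad V=\frac{\sinh t}{\sin\beta}.
\]
The condition $t>t_0$ is the spherical cap
$\vec n\cdot(e^{-t_0}\vec n_p-e^{t_0}\vec n_q)>2\sinh t_0$. The vector in
parentheses has length $2(\sinh^2t_0+\sin^2\beta)^{1/2}$. The cap therefore has
probability $\frac12\big(1-V_0/\sqrt{1+V_0^2}\big)$, which is the stated law.

At fixed $s$, the order-independent variable $r=\frac12|\ln(p^+/q^+)|$ thus has
the density
\begin{equation}
\psi(r-r_0)+\psi(r+r_0),\qquad
\psi(t)=\frac{\sin^2\beta\,\cosh t}{2(\sinh^2t+\sin^2\beta)^{3/2}},\qquad
r_0=\frac12\ln\frac{u}{\Delta_2}.
\label{eq:like}
\end{equation}
This likelihood has no nuisance parameter. Its tail is
$2m_2^2s\,[\Delta_2^{-2}+(\Delta_1+s)^{-2}]\,e^{-2r}$. The coefficient is a
rational function of $s$, whose double pole fixes $\Delta_1$ and $m_2$ and whose
growth then fixes $\Delta_2$. This proves uniqueness. The centre $r_0(s)$ is the
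curve fitted in Ref.~\cite{chenggu}.

\subsection{Sparticle masses in closed form}
\label{sec:closed}

The dependence of energies on the pair mass, which Ref.~\cite{three} exploits
with templates, can also be used exactly. Since $(1+\vec n_p\cdot\vec n)^2$
averages to $4/3$, the mean of $(p^+)^2+(q^+)^2$ at fixed $s$ is
\[
\frac{\langle(P^+)^2\rangle}{3m_2^4}\,\big[(\Delta_1+s)^2+\Delta_2^2\big]
\equiv b_0+b_1s+b_2s^2 .
\]
Because $s$ is uniform, $M^2=2\langle s\rangle$ and
\begin{equation}
\big\langle[(p^+)^2+(q^+)^2]\,s^j\big\rangle
=\sum_{k=0}^2\frac{M^{2(j+k)}}{j+k+1}\,b_k,\qquad j=0,1,2 .
\label{eq:mom}
\end{equation}
The matrix is a positive definite Gram matrix, so the $b_k$ are determined, and
\begin{equation}
\Delta_1=\frac{b_1}{2b_2},\qquad
\Delta_2^2=\frac{b_0}{b_2}-\Delta_1^2,\qquad
\mt^2=\frac{\Delta_1\Delta_2}{M^2}.
\label{eq:closed}
\end{equation}
The masses are smooth functions of four averages of bounded, order-independent
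observables. Their errors are of order $N^{-1/2}$ for every $\rho$.

\section{A more difficult case: Selection cuts}
\label{sec:cuts}

Lepton cuts bring $\rho$ back into Eqs.~\ref{eq:like} and~\ref{eq:mom}. The
remedy is a relation that holds locally in phase space. Let $\cA$ be any open
set of lepton pairs, symmetric under $p\leftrightarrow q$, on which the
efficiency $\epsilon$ is known, charge-symmetric and bounded away from zero. Its
part $\cA_0$ with $s<M^2$ is assumed to be non-empty. It need not contain an
edge or a peak.

\begin{result}
\label{res:cuts}
The third-order operator $\cL_\theta$ of Eq.~\ref{eq:L} has the following
properties.

(i) For every $\rho$, $\cL_\theta f=0$ at the true masses. Hence, for any smooth
function $\omega$ with compact support in $\cA$, the weight
\begin{equation}
\frac{\varphi(p,q)+\varphi(q,p)}{\epsilon},\qquad
\varphi=\cL_\theta^{\,t}\,\omega,
\label{eq:weight}
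\end{equation}
has zero mean over the selected events. The superscript $t$ denotes the
transpose for $d\nu$.

(ii) For an open and dense set of distributions $\rho$, in the weak topology,
finitely many such weights determine all three masses uniquely, with errors of
order $N^{-1/2}$.
\end{result}

The guiding idea is classical in integral geometry~\cite{john}: averages of a
function over a large enough family of curves satisfy differential equations.
Here $G$, a function of six variables, averages a function of three variables
over circles.

\subsection{A differential mass relation}

Let $D_p=p^+\partial/\partial p^+$ and $D_q=q^+\partial/\partial q^+$, at fixed
directions, and define
\begin{gather}
Z_p=\zeta\frac{\partial}{\partial z_p}-D_p,\qquad
Z_q=-\zeta\frac{\partial}{\partial z_q}-D_q,\nonumber\\
B_p=\frac{q^+}{p^+}\bar Z_pZ_p,\qquad
B_q=\frac{p^+}{q^+}\bar Z_qZ_q,\qquad
W=\tfrac12\,{\rm Re}\big[(Z_p-1)Z_q+(Z_q-1)Z_p\big],
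\end{gather}
where $\bar Z$ is the complex conjugate of $Z$. These operators contain no mass.
From Eq.~\ref{eq:nu}, $D_p^t=-D_p-1$ and $Z_p^t=1-Z_p$, and similarly for $q$.
It follows that $B_p$, $B_q$ and $W$ are their own transposes.

The operators are unchanged by Eq.~\ref{eq:boost}, so their action on functions
of $(x,y,s)$ may be computed with $P$ at rest. Then $x=m_2p^+(1+|z_p|^2)$,
$y=m_2q^+(1+|z_q|^2)$ and
\[
H\equiv xy-m_2^2s=m_2^2\,p^+q^+|1+z_p\bar z_q|^2 .
\]
Direct differentiation gives $Z_ps=Z_py=0$ and
$Z_px=-m_2p^+(1+z_q\bar z_p)$, whence
\[
|Z_px|^2=\frac{p^+}{q^+}H,\qquad (Z_px)(Z_qy)=H,\qquad
\bar Z_pZ_px=\frac{p^+}{q^+}\,y,\qquad (Z_p-1)Z_qy=y .
\]
The same holds with $(p,x)\leftrightarrow(q,y)$. By the chain rule,
\begin{equation}
B_p=\partial_xH\partial_x,\qquad B_q=\partial_yH\partial_y,\qquad
W=\tfrac12(\partial_xH\partial_y+\partial_yH\partial_x),
\label{eq:xy}
\end{equation}
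while $D_p=x\partial_x+s\partial_s$ and $D_q=y\partial_y+s\partial_s$.

Now let $F_{jk}=s\,\delta^{(j)}(x-u)\,\delta^{(k)}(y-\Delta_2)$ and $F=F_{00}$.
On the support, $D_p(x-u)=\Delta_1$, $D_py=0$ and $D_qy=\Delta_2$. The two
arguments thus have independent gradients, and the chain rule applies to these
distributions everywhere, including at the edge. Equation~\ref{eq:xy} gives
\begin{equation}
B_pF=hF_{20}-\Delta_2F_{10},\quad
B_qF=hF_{02}-uF_{01},\quad
WF=hF_{11}-\tfrac12(uF_{10}+\Delta_2F_{01}).
\label{eq:BF}
\end{equation}
The expressions for $D_p$ and $D_q$ give the recursions
\[
\Delta_1F_{j+1,k}=(D_p+j)F_{jk},\qquad
\Delta_2F_{j,k+1}=(D_q+k)F_{jk}+sF_{j+1,k}.
\]
Write $D=\frac12(D_p+D_q)$ and $K=\frac12(D_p-D_q)$, so that $Ds=s$ and $Ks=0$.
With $v=u/\Delta_1$, the recursions yield
\begin{align*}
\Delta_1F_{10}&=D_pF,\qquad
\Delta_1^2F_{20}=D_p(D_p+1)F,\qquad
\Delta_2F_{01}=(vD_p-2K)F,\\
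\Delta_1\Delta_2F_{11}&=\big[vD_p(D_p+1)-D_p(1+2K)\big]F,\\
\Delta_2^2F_{02}&=\big[v^2D_p(D_p+1)-2K(2vD_p-2K+1)\big]F .
\end{align*}
After insertion in Eq.~\ref{eq:BF}, no coefficient depends on $P$. Integration
over $\rho$ then gives
\begin{align}
B_pG&=UG,\qquad U=\big[hD_p(D_p+1)-\Delta_1\Delta_2D_p\big]/\Delta_1^2,
\label{eq:I}\\
\Delta_2WG&=\big[uU-(h/\Delta_1)D_p(1+2K)+\Delta_2K\big]G,
\label{eq:II}\\
\Delta_2^2B_qG&=\big[u^2U-2hK(2vD_p-2K+1)+2u\Delta_2K\big]G .
\label{eq:III}
\end{align}

\subsection{The near-far ambiguity}

These equations hold for $G$, which is not observed. Exchanging the leptons
reverses $K$ and preserves $s$, $D$, $W$ and $B_p+B_q$. Split $U=U_0+RK$ into
its even and odd parts,
\[
U_0=\big[h(D^2+K^2)-\mt^2sD\big]/\Delta_1^2,\qquad
R=(2hD-\mt^2s)/\Delta_1^2 .
\]
Define $c=s^2+\Delta_2^2-\Delta_1^2$ and the even operators
\begin{align*}
\cP&=\Delta_2W-uU_0+(h/\Delta_1)(D+2K^2),\\
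\cQ&=\Delta_2^2(B_p+B_q)-(u^2+\Delta_2^2)U_0+(4sh/\Delta_1)K^2,\\
\cE&=\cQ-(c/s)\,\cP .
\end{align*}
With $D_p=D+K$, Eqs.~\ref{eq:I}--\ref{eq:III} give $\cP G=sRKG$ and
$\cQ G=(cR+2sh/\Delta_1)KG$. The density $\bar G$ obeys the same equations with
$K\to-K$. Therefore
\begin{equation}
\cP f=sRK(G-\bar G),\qquad \cE f=\frac{2sh}{\Delta_1}\,K(G-\bar G).
\label{eq:sep}
\end{equation}
The second equation expresses the hidden asymmetry $K(G-\bar G)$ through the
observed density. It is eliminated with the operator identity
$(2hD-2h+\mt^2s)\,sh=\Delta_1^2\,sh\,R$, which leaves
\begin{equation}
\cL_\theta f=0,\qquad
\cL_\theta=(2hD-2h+\mt^2s)\,\cE-2\Delta_1h\,\cP .
\label{eq:L}
\end{equation}
A differential operator does not enlarge supports, so the weight of
Eq.~\ref{eq:weight} vanishes outside $\cA$. Its mean is proportional to
$\int\omega\,\cL_\theta f\,d\nu=0$. This proves part (i).

The argument also holds at fixed values of the other visible momenta in the
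event, on which $\cA$ and $\omega$ may therefore depend. Cuts on isolation and
on missing transverse momentum thus cause no bias either.

\subsection{Sparticle mass evaluation}

Part (ii) is proved in three steps. Trial masses $\theta'$, and quantities built
from them, carry a prime.

\paragraph{Wrong masses violate the relation for some $\rho$.}
For smooth $\rho$ and $s<M^2$, Eq.~\ref{eq:G} says that $G$ is a constant times
the mean of the invariant density of $\rho$ over the circle $x=u$,
$y=\Delta_2$ of the mass shell. At fixed lepton directions, these circles are
coaxial and are labelled by
\[
(x/p^+,\;y/q^+)=\big(\Delta_1/p^++q^+|\zeta|^2,\;\Delta_2/q^+\big),
\]
a smoothly invertible function of $(p^+,q^+)$. Take a point of $\cA_0$ with
$u\ne\Delta_2$, where $G$ and $\bar G$ involve different circles. Let $\rho$
depend only on the two labels and be concentrated near the first circle. Then
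$f=G$ near the point and, by linearity, $G$ can be given any smooth dependence
on $(p^+,q^+)$ there.

Equations~\ref{eq:I}--\ref{eq:III} turn $\cL_{\theta'}G$ into an operator in $D$
and $K$ alone, acting on $G$. If $\cL_{\theta'}f=0$ on $\cA_0$ for every $\rho$,
this operator must vanish. Its third-order part is $2h'D$ times the second-order
part of $\cE'$. Since $h'$ has at most one zero, the latter part must vanish. Up
to lower-order terms and multiples of $K^2$, one has on $G$
\begin{gather*}
\Delta_2W\simeq\frac{h}{\Delta_1^2}(uD^2+2sDK),\qquad
\Delta_2^2(B_p+B_q)\simeq
\frac{h}{\Delta_1^2}\big[(u^2+\Delta_2^2)D^2+2cDK\big],\\
\cE'\simeq\Delta_2'^2(B_p+B_q)-\frac{c'\Delta_2'}{s}\,W
-\frac{h'(u'^2-\Delta_2'^2)}{\Delta_1's}\,D^2 .
\end{gather*}
The coefficient of $DK$ in $\cE'$ is therefore
\[
\frac{2h\Delta_2'^2}{\Delta_1^2\Delta_2}
\left[\frac{s^2+\Delta_2^2-\Delta_1^2}{\Delta_2}
-\frac{s^2+\Delta_2'^2-\Delta_1'^2}{\Delta_2'}\right].
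\]
It vanishes on an interval of $s$ only if $\Delta_2'=\Delta_2$ and
$\Delta_1'=\Delta_1$. The coefficient of $D^2$ is then
$(\mt'^2-\mt^2)(u^2-\Delta_2^2)/\Delta_1$, which forces $\theta'=\theta$.

The whole second-order part of $\cE'$ vanishes at $\theta'=\theta$. The same two
coefficients, linearized, thus show that no derivative of $\cL_\theta$ along a
non-zero direction in $\theta$ annihilates every $f$.

\paragraph{One generic $\rho$ excludes all wrong masses.}
Expand $\cL_\theta=\sum_j\gamma_j(\theta)L_j$ in finitely many mass-independent
operators. Let $Y(\omega,\rho)$ be the vector with components
$\int\omega\,L_jf\,d\nu$. Let $\cV$ be the span of these vectors over all $\rho$
and all $\omega$ supported in $\cA_0$, and let $d=\dim\cV$. Call $\rho$
\emph{regular} if its own vectors span $\cV$. This is an open condition, because
$Y$ is linear and weakly continuous in $\rho$.

A regular distribution exists. Smooth distributions are weakly dense, so $\cV$
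has a basis of $d$ vectors $(L_jf)_j$, evaluated at points $(p_i,q_i)$ for
smooth distributions $\rho_i$. The $i$-th vector depends only on $\rho_i$ near
two circles. The mass shell is three-dimensional, so arbitrarily small Lorentz
transformations of the points make circles with different $i$ disjoint, while
the vectors remain a basis. Cut each $\rho_i$ off smoothly outside a thin
neighbourhood of its circles, add the results and normalize. The distribution
$\rho_*$ so obtained produces all $d$ vectors, up to a factor, and is regular.

For any $\rho$, a suitable $d\times d$ determinant of the vectors $Y$ of
$(1-w)\rho+w\rho_*$ is a polynomial in $w$ that is non-zero at $w=1$. This
mixture is therefore regular for all but at most $d$ values of $w$, which proves
density.

\paragraph{The estimator.}
Let $\rho$ be regular, and let $\omega_1,\omega_2,\dots$ be any sequence with
dense span among the test functions on $\cA$. For $n$ large enough, the span of
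$Y(\omega_1,\rho),\dots,Y(\omega_n,\rho)$ contains $\cV$. If the $n$ mean
weights vanish at $\theta'$, then $\gamma(\theta')$ is orthogonal to $\cV$, and
$\theta'=\theta$ by the first step. The linearized statement gives a Jacobian of
rank three. The moment theorem of Section~\ref{sec:kin} completes the proof.

Some condition on $\rho$ is unavoidable. If $\cA$ is a small region below the
edge and $\rho$ is uniform wherever it contributes, then $f$ is constant on
$\cA$, and no method can separate nearby spectra. The chain cannot be shortened
either. With one visible particle, rescaling the parent mass and momentum at
fixed rest-frame decay energy leaves the data unchanged.

\section{Tau final states}
\label{sec:tau}

\subsection{Neutrinos and polarization}

Let $\lambda=\pm1$ be twice the helicity of a $\tau^-$, or minus twice that of a
$\tau^+$. In the collinear, massless limit, the visible energy fraction $\xi$ in
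the decays to $\pi\nu$ and to $l\nu\nu$ ($l={\rm e},\mu$) has the
densities~\cite{bhm}
\[
w_\pi=1+\lambda(2\xi-1),\qquad
w_l=\tfrac13(5-9\xi^2+4\xi^3)+\tfrac{\lambda}{3}(1-9\xi^2+8\xi^3).
\]
The near and far taus have different, unknown polarizations, so neither spectrum
can simply be inverted. The two channels can, however, be combined so that
$\lambda$ cancels. The construction is in the spirit of corrected scores in
statistics~\cite{nakamura}. Define
\begin{equation}
I_n\varphi(p)=\int_0^1\xi^{n-1}\varphi(\xi p)\,d\xi,\qquad
T_\pi=\tfrac12(D_p-1)+3I_4,\qquad
T_l=\tfrac14(D_p+1)(D_p+3).
\end{equation}

\begin{result}
\label{res:tau}
Let $\varphi(p,q)$ be a polynomial, or a smooth function of compact support.
Give an event with decay channels $a,b\in\{\pi,l\}$, of branching fractions
${\cal B}_a$ and ${\cal B}_b$, the weight
\begin{equation}
\hat\varphi=
\frac{\big(T^{(p)}_aT^{(q)}_b\varphi\big)(p_{\rm vis},q_{\rm vis})}
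{{\cal B}_a{\cal B}_b},
\end{equation}
and give other events the weight zero. At fixed true momenta, the mean of
$\hat\varphi$ is $\varphi(p,q)$, whatever the joint spin state of the taus.
\end{result}

On these functions $I_n=(D_p+n)^{-1}$, by integration by parts. Averaging over
$w_\pi$ and $w_l$ therefore acts as
\[
A_\pi=\frac{D_p+2+\lambda D_p}{(D_p+1)(D_p+2)},\qquad
A_l=\frac{2(D_p+6-\lambda D_p)}{(D_p+1)(D_p+3)(D_p+4)} .
\]
Since $T_\pi=\frac12(D_p+1)(D_p+2)I_4$,
\[
A_\pi T_\pi+A_lT_l
=\frac{(D_p+2+\lambda D_p)+(D_p+6-\lambda D_p)}{2(D_p+4)}=1 .
\]
Interference between helicities vanishes on integration over the decay azimuths.
Any spin state thus acts as a mixture of helicity pairs, and the identity can be
applied to each tau in turn. This proves the result.

Equation~\ref{eq:closed} now holds for taus, with each monomial in
$\langle s\rangle$ and Eq.~\ref{eq:mom} multiplied by a known number.
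Result~\ref{res:cuts} carries over as well. For compactly supported $\varphi$,
the weight $\hat\varphi$ is bounded, and its support is reached from that of
$\varphi$ by \emph{raising} energies at fixed directions. It suffices that this
enlarged region be accepted in each channel, with known efficiencies bounded
away from zero. Transverse-momentum thresholds and angular cuts have this
property.

\subsection{Full mass reconstruction with taus}

For the long chain, no genericity assumption is needed.

\begin{result}
\label{res:five}
Consider the chain of Eq.~\ref{eq:long} with $\ell=\tau$. Its two b jets are
identified, but neither their order nor that of the taus is known. Let
$\omega\ge0$ be a smooth, compactly supported function of the four momenta,
symmetric in the taus and in the jets, with $\langle\omega\rangle>0$. Suppose
that its support, enlarged as above, is accepted. Then all five masses are
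determined uniquely, with errors of order $N^{-1/2}$, for every production
mechanism and any spin correlations.
\end{result}

Let $p_1,\dots,p_4$ be the true momenta, numbered from the end of the chain, and
let $S_{ij}=2p_i\cdot p_j$. Put $\Delta_3=m_{\tilde{\rm b}}^2-m_2^2$ and
$\Delta_4=m_{\tilde{\rm g}}^2-m_{\tilde{\rm b}}^2$. The products
$a_i=2p_i\cdot P$ are
\[
a=(\Delta_1+S_{12},\;\Delta_2,\;\Delta_3,\;\Delta_4-S_{34}).
\]
The mass relation of Ref.~\cite{relation} is the vanishing of the Gram
determinant of $p_1,\dots,p_4,P$:
\begin{equation}
J\equiv a^T({\rm adj}\,S)\,a-2m_2^2\det S=0 .
\end{equation}
Let $\Phi_\theta$ be the product of $J$ over the four orderings, where $\theta$
now denotes the five masses. Expand $\Phi_\theta=\sum_j\gamma_j(\theta)\Phi_j$
in order-independent polynomials. By Result~\ref{res:tau}, each
$\langle\omega\,\Phi_j\Phi_k\rangle$ is the mean of a bounded observable weight.
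The equations to be fitted are $\langle\omega\,\Phi_j\Phi_{\theta'}\rangle=0$
for all $j$. The true masses satisfy them.

Conversely, they imply $\langle\omega\,\Phi_{\theta'}^2\rangle=0$, so
$\Phi_{\theta'}$ vanishes on a set of decay angles of positive measure. The
angles form a connected analytic manifold. One factor $J'$ must therefore vanish
for all decay configurations. Let $a'$ be its vector, in the true labelling of
the momenta.

In the $\chi^0_2$ frame, the tau pair can be rotated freely at fixed $S_{12}$
and $S_{34}$. Rotate it so that a tau $i$ is parallel to a jet $j$. Generically
$S$ then has rank three, with a null vector $\kappa$ whose non-zero components
are $\kappa_i=a_j$ and $\kappa_j=-a_i$. The matrix ${\rm adj}\,S$ is a non-zero
multiple of $\kappa\kappa^T$, so $J'=0$ gives $a_i'/a_i=a_j'/a_j$. Hence $a'$ is
proportional to $a$, and
\[
a_1'/a_2'=(\Delta_1+S_{12})/\Delta_2,\qquad
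a_4'/a_3'=(\Delta_4-S_{34})/\Delta_3
\]
on intervals of $S_{12}$ and $S_{34}$. A reversed ordering would make a
left-hand side the reciprocal of a non-constant linear function, which is
impossible. The ordering is thus correct and $\Delta_k'=\Delta_k$ for all $k$.
Any configuration with $\det S\ne0$ then gives $m_2'=m_2$.

It remains to check the Jacobian. By the same positivity argument, a null
direction gives $\delta\Phi\equiv0$. The three wrongly ordered factors do not
vanish identically, so $\delta J\equiv0$. Writing $P=\sum_k\alpha_kp_k$, that
is $\alpha=S^{-1}a$, this reads
$\sum_k\alpha_k\,\delta\Delta_k=\delta m_2^2$. Approach one of the parallel
configurations above, chosen with its three directions non-coplanar. There $P$
is outside the span of the $p_k$, so $\alpha$ diverges along $\kappa$, and
$\sum_k\kappa_k\,\delta\Delta_k=0$. The constant vector $\delta\Delta$ is thus
proportional to $a$ for a whole interval of $S_{12}$. It must vanish, and then
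$\delta m_2^2=0$. The Jacobian has rank five, and the moment theorem proves
Result~\ref{res:five}.

\section{Conclusions and Outlook}

An exact mass relation does not need four visible particles. With two, it takes
the form of the differential equation~(\ref{eq:L}), which holds inside any
acceptance and for either lepton order. For generic production, it fixes the
masses of the lightest neutralino, the slepton and the second neutralino, with
no model of Supersymmetry breaking. Tau neutrinos prevent the reconstruction of
single events, but they do not prevent the determination of these three masses,
or of all five masses of the gluino chain.

These statements concern bias, uniqueness and the rate of convergence. They do
not establish a smaller error than other methods at a given luminosity. The
weights contain derivatives or polynomials of high degree, and their variance
may be large. Its evaluation requires simulation, as do the effects of widths,
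radiation and resolution. Backgrounds can be subtracted with control samples,
since the moment equations are linear in the data. Tau-mass corrections will
matter for splittings of a few GeV. Finally, the relic density depends on
couplings as well as on masses, and no numerical accuracy on it is claimed.

\end{document}
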